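\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\gL}{\mathfrak g}
\newcommand{\lL}{\mathfrak l}
\newcommand{\pL}{\mathfrak p}
\newcommand{\tL}{\mathfrak t}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title{Sub-Laplacians on Compact Lie Groups: Modular Forms, Closed Geodesics, and Zeta Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

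\begin{abstract}
Let $G$ be a compact connected Lie group with a rational bi-invariant metric, and let $L$ be a closed connected subgroup with bracket-generating orthogonal complement. We prove that the heat trace of the associated sub-Laplacian is, up to an exponential factor, a finite sum of derivatives of holomorphic modular forms. The weights are determined by the homogeneous dimension and the complexity of the branching problem for $(G,L)$. We deduce an exact trace formula over closed sub-Riemannian geodesics, express the spectral zeta function and the determinant through modular $L$-functions, and obtain the optimal remainder in Weyl's law when $\dim G>3$. The proof rests on the fact that branching multiplicities are built from piecewise polynomial solutions of an ultrahyperbolic equation. For $(\SU(n+1),\mathrm U(n))$ and $(\SO(n+1),\SO(n))$, the heat trace is a product of Jacobi theta constants.
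\end{abstract}

\section{Introduction and main results}

The heat trace of a flat torus is a theta series. Jacobi's inversion formula gives at once its small-time behavior, its relation to closed geodesics, and the functional equation of the spectral zeta function. A similar structure exists for bi-invariant Laplacians on compact Lie groups \cite{Feg,Sut}. On a general Riemannian manifold, only an asymptotic relation between eigenvalues and closed geodesics remains \cite{DG}.

For sub-Laplacians, the local theory is well developed \cite{Met,CHT}, while exact global formulas have been found one family at a time. Examples include the three-sphere \cite{BF}, two-step nilmanifolds \cite{BFI}, and compact quotients of $\mathrm{SL}(2,\mathbb R)$ \cite{Bau}. Closed geodesics on compact groups, with horizontal space orthogonal to a maximal torus, were studied in \cite{DKPSV}.

The closest earlier work is that of Bauer, Han, and Yang \cite{BHY}. For two-step compact Lie pairs, they show that two constants determine the small-time heat trace up to an exponentially small error. For simply connected groups, they write the remaining global part of the determinant as an infinite sum of oscillatory integrals plus an infinite sum over branching multiplicities. The purpose of this paper is to identify that global part.

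Let $G$ be a compact connected Lie group with an $\Ad(G)$-invariant inner product on $\gL$, and let $L\ne\{e\}$ be a closed connected subgroup. Put $\pL=\lL^\perp$ and $\Delta_\pL=\sum_i\widetilde X_i^{\,2}$, where the $\widetilde X_i$ are the left-invariant fields of an orthonormal basis of $\pL$. We make two standing assumptions.
\begin{itemize}
\item The pair is \emph{two-step}: $\gL=\pL+[\pL,\pL]$. This is equivalent to $\pL$ being bracket generating \cite{BHY}.
\item The metric is \emph{rational}: inner products of characters of a maximal torus of $G$ are rational.
\end{itemize}
If $G$ is simple, every invariant metric is rational after scaling. If $G$ is semisimple, the Killing metric is rational. Some condition of this kind is necessary, since the exponents of a modular form lie in an arithmetic progression.

Write $r_G,r_L$ for the ranks, $R_G^+,R_L^+$ for the positive roots, and $\rho_G,\rho_L$ for their half-sums. Set
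\[
Q=\dim G+\dim L,\qquad \beta=|\rho_G|^2-|\rho_L|^2,\qquad c=|R_G^+|-|R_L^+|-r_L .
\]
Here $Q$ is the homogeneous dimension and $\beta>0$ by \cite{BHY}. The integer $c\ge0$ bounds the degree of growth of the branching multiplicities. Note that
\begin{equation}\label{eq:w0}
Q/2-c=\dim L+(r_G+r_L)/2\ge2 .
\end{equation}
For $\tau$ in the upper half-plane $\HH$, put
\[
A=-\Delta_\pL+\beta,\qquad q=e^{2\pi i\tau},\qquad \Theta(\tau)=\Tr q^{A},\qquad D=q\frac{d}{dq}.
\]
Thus $\Tr e^{t\Delta_\pL}=e^{\beta t}\,\Theta(it/2\pi)$. Let $M_w(N)$ be the space of holomorphic modular forms of weight $w\in\frac12\Z$ on $\Gamma(N)$, with the theta multiplier and $4\mid N$. Our main result is the following.

\begin{theorem}\label{thm:main}
There are a level $N$ and modular forms $f_{j,k}\in M_{Q/2+k-2j}(N)$ with algebraic Fourier coefficients such that
\begin{equation}\label{eq:main}
\Theta=\sum_{0\le j\le k\le c}D^jf_{j,k}.
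\end{equation}
The form $f_{j,k}$ is cuspidal whenever $j<k$. In particular, if $c=0$, then $\Theta$ is a modular form of weight $Q/2$.
\end{theorem}

The generating series of the spectrum therefore lies in a finite-dimensional space of quasimodular forms. This is not apparent from the Peter--Weyl expansion, which presents $\Theta$ as a theta series of signature $(r_G,r_L)$ summed over a polyhedral cone. Such series are typically only mock modular \cite{Zw,ABMP,Naz}.

The second result describes the geometric side. The normal geodesics through $e$ are the curves $u\mapsto\exp(uX)\exp(-uX_\lL)$, where $X\in\gL$ and $X_\lL$ is its projection to $\lL$ \cite[Section 3]{BHY}. Let $\mathscr L$ be the set of lengths of nonconstant closed geodesics, including iterates.

\begin{theorem}\label{thm:trace}
There are $C_{G,L}>0$ and polynomials $P_\ell$ of degree at most $c$ such that, for every $t>0$,
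\begin{equation}\label{eq:trace}
\Tr e^{t\Delta_\pL}=t^{-Q/2}e^{\beta t}\Bigl(C_{G,L}+\sum_{\ell\in\mathscr L}P_\ell(1/t)\,e^{-\ell^2/4t}\Bigr).
\end{equation}
The series converges absolutely. Moreover, $C_{G,L}$ is a linear combination of $\pi^{Q/2-c},\pi^{Q/2-c+1},\dots,\pi^{Q/2}$ with algebraic coefficients.
\end{theorem}

The first term of \eqref{eq:trace} is the local expansion of \cite{BHY}, where $C_{G,L}$ is given as a multiple Dirichlet series. We do not assert that $P_\ell\neq0$ for every $\ell\in\mathscr L$.

We turn to the determinant. For a form $f=\sum a_m(f)q^m$ of weight $w$, put $L(f,s)=\sum_{m>0}a_m(f)m^{-s}$ and $f^*(\tau)=(-i\tau)^{-w}f(-1/\tau)$.

\begin{theorem}\label{thm:det}
One has $\zeta_A(s):=\Tr A^{-s}=\sum_{j\le k}L(f_{j,k},s-j)$ and
\begin{equation}\label{eq:detA}
\log\det\nolimits_\zeta A=\sum_{0\le j\le k\le c}(-1)^{j+1}j!\,\frac{\Gamma(Q/2+k-j)}{(2\pi)^{Q/2+k}}\,L(f_{j,k}^*,Q/2+k-j).
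\end{equation}
Let $\operatorname{FP}\zeta_A(l)$ be the constant Laurent coefficient of $\zeta_A$ at $l$. Then
\begin{equation}\label{eq:det}
\log\det\nolimits'_\zeta(-\Delta_\pL)=\log\det\nolimits_\zeta A-\log\beta-\sum_{l\ge1}\frac{\beta^l\operatorname{FP}\zeta_A(l)-1}{l}
-\frac{C_{G,L}\,\beta^{Q/2}}{(Q/2)!}\sum_{1\le i<Q/2}\frac1i .
\end{equation}
The series converges geometrically, and the last term is omitted if $Q$ is odd.
\end{theorem}

No hypothesis on the fundamental group is needed. Modularity also controls the counting function of the eigenvalues $\lambda_i$ of $-\Delta_\pL$.

\begin{theorem}\label{thm:weyl}
If $\dim G>3$, then
\[
\#\{i:\lambda_i\le x\}=\frac{C_{G,L}}{\Gamma(Q/2+1)}\,x^{Q/2}+O(x^{Q/2-1}),
\]
and the remainder is not $o(x^{Q/2-1})$.
\end{theorem}

The leading term is due to M\'etivier \cite{Met}. The remainder has the same form as in the sphere problem in dimension at least five; compare \cite{MT} for elliptic Laplacians on classical groups. The estimate fails on $\SU(2)$.

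Finally, the method determines the whole spectrum in closed form in the following cases.

\begin{theorem}\label{thm:ex}
\begin{enumerate}
\item[(a)] For $G=\SU(n+1)$ and $L=S(\mathrm U(n)\times\mathrm U(1))$, $n\ge1$, with metric $-\Tr(XY)$,
\[
\Tr e^{t\Delta_\pL}=\Bigl(\sum_{k\ge0}e^{-tk(k+1)/2}\Bigr)^{2n(n+1)}.
\]
\item[(b)] For $G=\SO(n+1)$ and $L=\SO(n)$, $n\ge2$, with metric $-\frac12\Tr(XY)$,
\[
\Tr e^{t\Delta_\pL}=\Bigl(\sum_{k\in\Z}e^{-tk^2}\Bigr)^{\dim G}\Bigl(\sum_{k\ge0}e^{-tk(k+1)}\Bigr)^{\dim L}.
\]
\item[(c)] For $G=\SU(3)$ and $L$ a maximal torus, with metric $-2\Tr(XY)$, the eigenvalues of $-\Delta_\pL$ are the integers $n-1$, $n\ge1$, with multiplicities $n\sum_{b\mid n}b^3$.
\end{enumerate}
\end{theorem}

For $n=1$, part (a) amounts to Legendre's theorem on four triangular numbers. Expansions of such theta products arise from denominator identities of affine Lie superalgebras \cite{KW,Gor,Z00}, and we claim no novelty for (a) and (b) as $q$-series identities. Here they follow from the general theory by a count of zeros, a device also used by Zagier \cite{Z00}.

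The proof of Theorem \ref{thm:main} starts from the observation that every term of Kostant's branching formula is constant along a maximal isotropic subspace for the Casimir difference. The multiplicity function is consequently built from distributional solutions of an ultrahyperbolic equation. This is the equation in Vign\'eras' modularity criterion \cite{Vig}, but her integrability hypotheses fail here, because the support of our kernels reaches the light cone. We instead apply Poisson summation to distributions in auxiliary elliptic variables. Isotropic walls were used in Lorentzian signature by G\"ottsche and Zagier \cite{GZ}, and the passage from Jacobi forms to their Taylor coefficients follows \cite{EZ}. A different class of Lie-theoretic $q$-series was recently shown to be quasimodular in \cite{MvI}.

Section \ref{sec:prelim} decomposes the branching multiplicities. Section \ref{sec:theta} proves a modularity criterion, which is applied in Section \ref{sec:mod}. Section \ref{sec:zeta} treats determinants and Weyl's law, and Section \ref{sec:ex} contains the examples.

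\section{Preliminaries and branching kernels}\label{sec:prelim}

Fix maximal tori $T\subset L$ and $T\subset T_G\subset G$, with Weyl groups $W_L$ and $W_G$. We identify $\tL_G$ with its dual and write $e^{i\mu}$ for the function $H\mapsto e^{i\langle\mu,H\rangle}$. Let $p:\tL_G\to\tL$ be the orthogonal projection. The character lattices are $P_G$ and $P_L=pP_G$, and the metric is rational on both.

Choose $H_0\in\tL$ on which no nonzero $T$-weight of $\gL_\C$ vanishes, and choose positive systems containing all roots that are positive on $H_0$. Let $R_0^+\subset R_G^+$ consist of the roots vanishing on $\tL$. Let $\Sigma$ be the list, with multiplicities, of the $T$-weights of $\pL_\C$ that are positive on $H_0$. Then
\[
|\Sigma|=|R_G^+|-|R_0^+|-|R_L^+|.
\]
The list $\Sigma$ spans $\tL$. Indeed, an element of $\tL$ commuting with $\pL$ is orthogonal to $\pL+[\pL,\pL]=\gL$. In particular, $c\ge0$.

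We write $\Pi_0$ for the product of the roots in $R_0^+$. It is a harmonic polynomial that depends only on the component in $\tL^\perp$. For a compact group $K$, we write $\Pi_K$ for the product of its positive roots and $\delta_K=\prod_{\alpha>0}(e^{i\alpha/2}-e^{-i\alpha/2})$.

On $V=\tL_G\oplus\tL$, with elements $v=(\mu,\nu)$, put
\[
E(v)=|\mu|^2-|\nu|^2,\qquad B(v,v')=2\langle\mu,\mu'\rangle-2\langle\nu,\nu'\rangle,\qquad \Box=\Delta_\mu-\Delta_\nu .
\]
Let $r=\dim V$ and $d=|R_G^+|+|R_L^+|$, so that $r/2+d=Q/2$. The group $W_G$ acts on the first factor of $V$. Define $m$ on $\mathcal L=(\rho_G+P_G)\times(\rho_L+P_L)$ by
\begin{equation}\label{eq:m}
\delta_L\cdot\Bigl(\delta_G^{-1}\sum_{w\in W_G}\sgn(w)e^{iw\mu}\Bigr)\Big|_{\tL}=\sum_\nu m(\mu,\nu)e^{i\nu}.
\end{equation}
The function $m$ is anti-invariant under $W_G\times W_L$ and has polynomial growth. For dominant weights $\lambda,\kappa$ and $v=(\lambda+\rho_G,\kappa+\rho_L)$, the number $m(v)$ is the multiplicity of the $L$-module $V_\kappa$ in the $G$-module $V_\lambda$. Since $\Delta_\pL$ is the difference of two Casimir operators, the Peter--Weyl theorem gives
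\begin{equation}\label{eq:PW}
\Theta(\tau)=\sum_{\lambda,\kappa}\dim V_\lambda\,\dim V_\kappa\;m(v)\,q^{E(v)}.
\end{equation}

\begin{lemma}\label{lem:sub}
If $m(v)\ne0$, then $E(v)\ge\beta$ and $|v|\le C(1+E(v))$.
\end{lemma}

\begin{proof}
We may assume that $v$ is dominant. Let $u\in V_\lambda$ be a unit highest weight vector of a copy of $V_\kappa$. Then $E(v)-\beta=\sum_i\|X_iu\|^2=:\eta\ge0$. Hence $|\langle X_iu,u\rangle|\le\eta^{1/2}$ and $|\langle[X_i,X_j]u,u\rangle|\le2\eta$. The $X_i$ and their brackets span $\gL$, so $|\kappa|\le C(1+\eta)$. Finally, $|\mu|^2=E(v)+|\nu|^2$.
\end{proof}

The hyperplanes of $\tL$ spanned by elements of $\Sigma$ divide $\tL$ into open chambers. Their preimages under the maps $v\mapsto pw\mu-\nu$, $w\in W_G$, will be called \emph{walls}. The walls are rational and divide $V$ into open chambers. Derivatives of piecewise polynomial functions are always taken chamber by chamber, unless distributions are mentioned.

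A \emph{kernel of degree $k$} is a function $\Phi$ on the complement of the walls such that:
\begin{enumerate}
\item[(K1)] on each chamber, $\Phi$ is a homogeneous polynomial of degree $k$;
\item[(K2)] $\Phi$ vanishes on $\{E<0\}$;
\item[(K3)] $\Phi$ and its chamberwise derivatives, regarded as locally integrable functions on $V$, are annihilated by $\Box$ in the sense of distributions.
\end{enumerate}
The support of $\Phi$ is the union of the closed chambers on which its polynomial is nonzero. Directional derivatives of kernels are kernels. Fix $\epsilon\in V$ lying on no wall, with both components regular, and put
\[
\Phi^\pm(v)=\lim_{a\to\pm0}\Phi(v+a\epsilon),\qquad v\in V.
\]

For $s\in T$, let $\Sigma_s\subset\Sigma$ consist of the weights that are trivial at $s$. Let $S$ be the set of $s$ for which $\Sigma_s$ spans $\tL$. It is a finite set of elements of finite order. For $s\in S$, choose $H_s\in\tL$ with $\exp H_s=s$. Let $G_s$ and $L_s$ be the identity components of the centralizers of $s$ in $G$ and $L$. Define
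\begin{align*}
\mathcal K_s&=\{(\mu,\nu)\in V:\ \nu=X_\lL\text{ for some }X\in\Ad(G_s)\mu\},\\
\chi_s(v)&=\mathbf 1_{\mathcal L}(v)\,e^{i\langle\mu-\nu,H_s\rangle}.
\end{align*}
The set $\mathcal K_s$ is a closed cone contained in $\{E\ge0\}$.

\begin{proposition}\label{prop:branch}
There are kernels $\Phi_{s,k}$ of degree $k$, supported in $\mathcal K_s$, such that
\begin{equation}\label{eq:branch}
m=\sum_{k=0}^c\ \sum_{s\in S}\ \sum_{w\in W_G}\sgn(w)\,(\chi_s\circ w)\,(\Phi_{s,k}\circ w)^+\qquad\text{on }\mathcal L.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: partition functions.} Let $\mathcal P(\xi)$ be the number of ways to write $\xi$ as a nonnegative integer combination of the list $\Sigma$, and let $\rho_\Sigma=\frac12\sum_{\omega\in\Sigma}\omega$. Multiply Weyl's character formula by $\delta_G$, apply $\Pi_0(\partial)$, and restrict to $\tL$. The factor of $\delta_G$ belonging to $R_0^+$ vanishes to order $|R_0^+|$ along $\tL$, so all derivatives must fall on it. Expanding the other factors in geometric series gives Kostant's formula in the form of \cite{Hec}:
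\begin{equation}\label{eq:kostant}
m(\mu,\nu)=C_0\sum_{w\in W_G}\sgn(w)\,\Pi_0(w\mu)\,\mathcal P(pw\mu-\nu-\rho_\Sigma),\qquad C_0\neq0.
\end{equation}

Let $Y_s$ be the density of the image of Lebesgue measure on $\mathbb R_+^{\Sigma_s}$ under $(t_\omega)\mapsto\sum t_\omega\omega$. It is polynomial on each chamber of $\tL$ and homogeneous of degree $|\Sigma_s|-r_L$. As a distribution, it satisfies $\prod_{\omega\in\Sigma_s}\partial_\omega Y_s=\delta_0$.

We use the formula of Brion--Vergne and Szenes--Vergne \cite{BV,SV} in the following form. There are constant-coefficient differential operators $\mathcal D_s$ such that, for every chamber $\mathfrak c\subset\tL$,
\begin{equation}\label{eq:SV}
\mathcal P(\xi-\rho_\Sigma)=\sum_{s\in S}e^{i\langle\xi,H_s\rangle}(\mathcal D_sY_s^{\mathfrak c})(\xi),\qquad \xi\in\overline{\mathfrak c}\cap(\rho_\Sigma+P_L),
\end{equation}
where $Y_s^{\mathfrak c}$ is the polynomial that agrees with $Y_s$ on $\mathfrak c$. The formula in \cite{SV} is valid for arguments of $\mathcal P$ in $\mathfrak c-\sum_{\omega\in\Sigma}[0,1]\omega$. This set contains $\overline{\mathfrak c}-\rho_\Sigma$, because $\rho_\Sigma$ is interior to the zonotope. The translation by $\rho_\Sigma$ has been absorbed into $\mathcal D_s$. For chambers outside the cone generated by $\Sigma$, both sides of \eqref{eq:SV} vanish.

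\emph{Step 2: supports.} Let $W_s$ be the Weyl group of $G_s$, and put
\[
\Psi_s(\mu,\nu)=\sum_{u\in W_s}\sgn(u)\,\Pi_0(u\mu)\,Y_s(pu\mu-\nu).
\]
We show that $\supp\Psi_s\subset\mathcal K_s$, following Heckman \cite{Hec}. Let $\pi_\mu$ be the projection to $\tL$ of the invariant probability measure on $\Ad(G_s)\mu$. Harish-Chandra's formula \cite{HC} reads
\[
\Pi_{G_s}(\mu)\Pi_{G_s}(H)\int_{G_s}e^{i\langle\Ad(g)\mu,H\rangle}dg=C_1\sum_{u\in W_s}\sgn(u)e^{i\langle u\mu,H\rangle},\qquad C_1\ne0 .
\]
Apply $\Pi_0(\partial_H)$ and restrict to $\tL$ as in Step 1. For a suitable constant $C_2$, the distribution $F=C_2\Pi_{G_s}(\mu)\Pi_{L_s}(\partial)\pi_\mu$ then satisfies
\[
\prod_{\omega\in\Sigma_s}(-\partial_\omega)F=\sum_{u\in W_s}\sgn(u)\Pi_0(u\mu)\,\delta_{pu\mu}.
\]
So does $\Psi_s(\mu,\cdot)$. Both are supported in a half-space $\{\langle\nu,H_0\rangle\le C\}$, and each $\partial_\omega$ is injective on distributions with such support. Hence $\Psi_s(\mu,\cdot)=F$.

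The projection of the orbital measure to the Lie algebra of $L_s$ is $L_s$-invariant. It is therefore a superposition of the $L_s$-orbital measures through points $\nu$ with $(\mu,\nu)\in\mathcal K_s$. Project one such measure to $\tL$ and apply $\Pi_{L_s}(\partial)$. By Harish-Chandra's formula for $L_s$, the result is supported on the orbit of $\nu$ under the Weyl group of $L_s$; for singular $\nu$ this follows by continuity. Thus $\supp\Psi_s\subset\mathcal K_s$.

\emph{Step 3: the kernels.} Define $\Phi_{s,k}$ as the homogeneous component of degree $k$ of
\[
\frac{C_0}{|W_s|}\sum_{u\in W_s}\sgn(u)\,\Pi_0(u\mu)\,(\mathcal D_sY_s)(pu\mu-\nu).
\]
This function is obtained from $\Psi_s$ by chamberwise differentiation in $\nu$. It therefore vanishes on every chamber on which $\Psi_s$ vanishes, which gives the support condition and (K2). Its degree is at most $|R_0^+|+|\Sigma|-r_L=c$.

Up to the action of $W_G$, each summand of $\Phi_{s,k}$ and of its derivatives has the form $h(\mu^\perp)K(p\mu-\nu)$. Here $\mu^\perp=\mu-p\mu$, the polynomial $h$ is harmonic, and $K$ is locally integrable. In the coordinates $\mu^\perp$, $\xi=p\mu-\nu$, and $\xi'=p\mu+\nu$,
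\[
\Box=\Delta_{\mu^\perp}+4\,\nabla_\xi\cdot\nabla_{\xi'} .
\]
This operator annihilates $h(\mu^\perp)K(\xi)$ as a distribution, which proves (K3).

Finally, insert \eqref{eq:SV} into \eqref{eq:kostant}. For the term indexed by $w$, use the chamber that contains the image of $v+a\epsilon$ for small $a>0$. For $u\in W_s$ and $\mu\in\rho_G+P_G$, the difference $u\mu-\mu$ is an integer combination of roots of $G_s$. Hence $\chi_s\circ u=\chi_s$. Replacing $w$ by $uw$ and averaging over $u\in W_s$ yields \eqref{eq:branch}.
\end{proof}

\section{Theta series of ultrahyperbolic kernels}\label{sec:theta}

Write $\ee(x)=e^{2\pi ix}$ and $y=\operatorname{Im}\tau$. An \emph{almost holomorphic form} is a polynomial in $1/y$ with holomorphic coefficients that transforms as a modular form on $\Gamma(N)$ and is bounded at the cusps. The constant term of this polynomial is its \emph{holomorphic part}, and is called a quasimodular form. We use two standard facts \cite{KZ}, \cite[Section 5.3]{Z08}, whose proofs apply equally in half-integral weight.
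\begin{enumerate}
\item[(M1)] An almost holomorphic form is determined by its holomorphic part. Nonzero quasimodular forms of distinct weights are linearly independent.
\item[(M2)] If the weight is $w$ and the degree in $1/y$ is at most $k<w/2$, then the holomorphic part belongs to $\sum_{j=0}^kD^jM_{w-2j}(N)$.
\end{enumerate}

Let $\mathcal F\phi(v')=\int_V\phi(v)\ee(-B(v,v'))\,dv$, with the self-dual measure, and put $\varkappa=\ee((r_G-r_L)/8)$. Powers of $\tau$ are taken on the principal branch.

\begin{lemma}\label{lem:fourier}
Let $\Phi$ be a kernel of degree $k$, and put $\phi_\tau=\Phi\,\ee(\tau E)$. Then, as tempered distributions,
\[
\mathcal F\phi_\tau=\varkappa\,\tau^{-r/2-k}\phi_{-1/\tau},\qquad\tau\in\HH .
\]
\end{lemma}

\begin{proof}
First let $\tau>0$ be real. Completing the square and using the Fresnel integral gives
\[
\mathcal F(\phi\,\ee(\tau E))(v)=\varkappa\,\tau^{-r/2}\,\ee(-E(v)/\tau)\;\mathcal F^{-1}\bigl(\ee(-E/\tau)\mathcal F\phi\bigr)(v/\tau)
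\]
for Schwartz functions $\phi$, and hence for tempered distributions. By (K3), $E\cdot\mathcal F\Phi=0$, so $\ee(-E/\tau)\mathcal F\Phi=\mathcal F\Phi$. Homogeneity now gives the identity for $\tau>0$.

By (K2), both sides paired with a Schwartz function are holomorphic on $\HH$ and continuous on $\HH\cup(0,\infty)$. Their difference vanishes on $(0,\infty)$, so it vanishes on $\HH$ by Schwarz reflection.
\end{proof}

Let $\Lambda$ be a sufficiently divisible multiple of $P_G\oplus P_L$, and let $\Lambda^*$ be its $B$-dual. By rationality, we may assume that $E(\Lambda)\subset\Z$, that $\mathcal L\subset\Lambda^*$, and that every $\chi_s$ is $\Lambda$-periodic. For a function $\chi$ on $\Lambda^*/\Lambda$, put
\[
\widehat\chi(v')=|\Lambda^*/\Lambda|^{-1/2}\sum_{v\in\Lambda^*/\Lambda}\chi(v)\,\ee(B(v,v')).
\]

The walls are rational. Hence there is $a_0>0$ such that, for $v\in\Lambda^*$ and $0<|a|\le a_0$, the point $v+a\epsilon$ has distance at least $|a|/C$ from every wall. If a point of $\supp\Phi$ has distance at least $\eta$ from the walls, then its $\eta$-ball lies in $\{|\nu|\le|\mu|\}$. At that point, $|\mu|-|\nu|\ge\eta$. Consequently
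\begin{equation}\label{eq:coercive}
E(v+a\epsilon)\ge C^{-1}|a|\,|v+a\epsilon|\qquad\text{if }v\in\Lambda^*,\ v+a\epsilon\in\supp\Phi .
\end{equation}

Write $\zeta\in\C$ as $\zeta=a\tau+b$ with $a,b$ real. For $0<\pm a<a_0$, define
\begin{equation}\label{eq:f}
f(\zeta,\tau;\Phi,\chi)=\sum_{v\in\Lambda^*}\chi(v)\,\Phi^\pm(v)\,\ee\bigl(\tau E(v)+\zeta B(v,\epsilon)\bigr).
\end{equation}
The exponential has modulus $\exp(-2\pi y[E(v+a\epsilon)-E(a\epsilon)])$. By \eqref{eq:coercive}, the series is holomorphic in $(\zeta,\tau)$ and is $O(|a|^{-r-k})$, locally uniformly in $\tau$. For $x\in\C$, put
\begin{equation}\label{eq:vartheta}
\vartheta(x,\zeta,\tau;\Phi,\chi)=\ee\bigl(x\zeta E(\epsilon)\bigr)\sum_{j=0}^k\frac{x^j}{j!}\,f(\zeta,\tau;\partial_\epsilon^j\Phi,\chi),
\end{equation}
and let $\widetilde f(\zeta,\tau;\Phi,\chi)$ be its value at $x=\zeta/2iy$.

\begin{proposition}\label{prop:theta}
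Let $\Phi$ be a kernel of degree $k$.
\begin{enumerate}
\item[(i)] The series \eqref{eq:f} for the two signs continue to a single meromorphic function near $\zeta=0$, with a pole of order at most $r+k$.
\item[(ii)] Each Laurent coefficient $[\zeta^l]f$ is holomorphic on $\HH$. Its Fourier expansion contains only powers $q^{E(v)}$ with $v\in\supp\chi\cap\supp\Phi$.
\item[(iii)] One has
\begin{equation}\label{eq:S}
\widetilde f(\zeta,\tau;\Phi,\chi)=\varkappa\,\tau^{-r/2-k}\,\widetilde f(\zeta/\tau,-1/\tau;\Phi,\widehat\chi).
\end{equation}
For a level $N$ depending only on $\Lambda$, the coefficient $[\zeta^l]\widetilde f$ is an almost holomorphic form of weight $r/2+k+l$ with holomorphic part $[\zeta^l]f$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a Schwartz function $\phi$ and $u,u'\in V$, put
\[
\mathscr Z(\phi,\chi)(u,u')=\sum_{v\in\Lambda^*}\chi(v)\,\phi(v+u)\,\ee\bigl(B(v+u/2,u')\bigr).
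\]
Poisson summation gives
\begin{equation}\label{eq:zak}
\mathscr Z(\phi,\chi)(u,u')=\mathscr Z(\mathcal F\phi,\widehat\chi)(-u',u).
\end{equation}
The pairing of $\mathscr Z(\phi,\chi)$ with $\psi\in C_c^\infty(V\times V)$ equals the pairing of $\phi$ with
\[
z\longmapsto\sum_v\chi(v)\int\psi(z-v,u')\,\ee\bigl(B(z+v,u')/2\bigr)\,du',
\]
which is a Schwartz function. Thus $\mathscr Z$ extends continuously to tempered distributions $\phi$, and \eqref{eq:zak} persists as an identity of distributions in $(u,u')$.

Take $\phi=\phi_\tau$ and apply Lemma \ref{lem:fourier}. Suppose that $0<|a|,|b|<a_0$. By the argument giving \eqref{eq:coercive}, both sides of \eqref{eq:zak} are uniformly convergent series of continuous functions near $(a\epsilon,b\epsilon)$. The identity therefore holds at that point. By Taylor's formula on each chamber,
\[
\mathscr Z(\phi_\tau,\chi)(a\epsilon,b\epsilon)=\vartheta(a,a\tau+b,\tau;\Phi,\chi).
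\]
Since $\zeta/\tau=(-b)(-1/\tau)+a$, we obtain
\begin{equation}\label{eq:key}
\vartheta(x,\zeta,\tau;\Phi,\chi)=\varkappa\,\tau^{-r/2-k}\,\vartheta(x\tau-\zeta,\zeta/\tau,-1/\tau;\Phi,\widehat\chi)
\end{equation}
for $x=a$ and $\zeta=a\tau+b$.

Fix $\tau$, and let $U$ be one of the four open quadrants of the parallelogram $\{a\tau+b:|a|,|b|<a_0\}$. Both sides of \eqref{eq:key} are holomorphic in $(x,\zeta)\in\C\times U$. The points $(a,a\tau+b)$ fill an open subset of a real form of $\C^2$. Hence \eqref{eq:key} holds for all $x\in\C$.

Set $x=0$. The left side of \eqref{eq:key} is then $f$, which is holomorphic for $a\ne0$ and is $O(|a|^{-r-k})$. The right side is holomorphic for $b\ne0$ and is $O(|b|^{-r-k})$. Thus $f$ extends to the punctured parallelogram, jointly holomorphically in $(\zeta,\tau)$, and is $O(|\zeta|^{-r-k})$ there. This proves (i).

Choose $N$ with $NE(\Lambda^*)\subset\Z$, so that $f$ is $N$-periodic in $\tau$. For $0\le\operatorname{Re}\tau\le N$ and $y\ge1$, the parallelogram contains a fixed disc. The Fourier coefficient of $q^n$ in $f$ is holomorphic in $\zeta$ on this punctured disc. If no $v\in\supp\chi\cap\supp\Phi$ has $E(v)=n$, then \eqref{eq:f} shows that this coefficient vanishes for $\operatorname{Im}\zeta>0$, and hence identically. Cauchy's formula now gives (ii). In particular, no negative powers of $q$ occur.

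For $x=\zeta/2iy$, we have
\[
x\tau-\zeta=\frac{\zeta\bar\tau}{2iy}=\frac{\zeta/\tau}{2i\operatorname{Im}(-1/\tau)} .
\]
Thus \eqref{eq:key} gives \eqref{eq:S}. Also, replacing $\tau$ by $\tau+1$ replaces $\chi$ by $\ee(E)\chi$. Let $\chi$ run over the indicator functions of the cosets in $\Lambda^*/\Lambda$. The two transformation laws say that the vector of coefficients $[\zeta^l]\widetilde f$ transforms with weight $r/2+k+l$ under the Weil representation of the even lattice $\Lambda$. This representation is trivial on $\Gamma(N)$ for sufficiently divisible $N$, the group being lifted by the theta multiplier when $r$ is odd \cite[Section 5]{Bor}.

By (i) and \eqref{eq:vartheta}, each component is a polynomial in $1/y$ with constant term $[\zeta^l]f$. By (ii), each is bounded at infinity. The components span a space stable under the full modular group, so they are bounded at every cusp.
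\end{proof}

\section{Quasimodularity and the trace formula}\label{sec:mod}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider
\[
\Xi(\zeta,\tau)=\sum_{v\in\mathcal L}m(v)\,\ee\bigl(\tau E(v)+\zeta B(v,\epsilon)\bigr).
\]
By Lemma \ref{lem:sub}, this function is holomorphic near $\zeta=0$. Group the terms into $W_G\times W_L$-orbits and apply Weyl's character formula. Each orbit contributes $m(v)q^{E(v)}$ times two characters and the two Weyl denominators, all evaluated on the line through $\epsilon$. The components of $\epsilon$ are regular, so the product of the denominators vanishes to order exactly $d$ at $\zeta=0$. By \eqref{eq:PW}, there is a constant $C_\epsilon\neq0$ with
\begin{equation}\label{eq:Xi}
\Xi(\zeta,\tau)=C_\epsilon\,\zeta^d\,\Theta(\tau)+O(\zeta^{d+1}).
\end{equation}

Define
\[
f_k=C_\epsilon^{-1}\sum_{s\in S}\sum_{w\in W_G}\sgn(w)\,f(\zeta,\tau;\Phi_{s,k}\circ w,\chi_s\circ w),
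\]
and let $\widetilde f_k$ be the same combination of the functions $\widetilde f$. Proposition \ref{prop:branch} gives $C_\epsilon^{-1}\Xi=\sum_kf_k$ for small $\operatorname{Im}\zeta>0$, and hence near $\zeta=0$.

For fixed $l<d$, the coefficients $[\zeta^l]f_k$ are quasimodular of the distinct weights $r/2+k+l$. Their sum is zero by \eqref{eq:Xi}. By (M1), $[\zeta^l]\widetilde f_k=0$ for every $k$. Thus $\widetilde f_k=O(\zeta^d)$, and the exponential factor in \eqref{eq:vartheta} does not affect
\[
\widetilde F_k:=[\zeta^d]\widetilde f_k .
\]
It follows that $\widetilde F_k$ has degree at most $k$ in $1/y$. Its weight is $r/2+k+d=Q/2+k$. The holomorphic parts $F_k$ satisfy
\begin{equation}\label{eq:Fk}
\Theta=F_0+\dots+F_c .
\end{equation}
Since $k\le c<Q/2$, fact (M2) gives \eqref{eq:main}.

The space $M_w(N)$ has a basis with algebraic Fourier coefficients, and $f\mapsto f^*$ preserves algebraicity. For integral $w$, see \cite[Chapters 3 and 6]{Shi}; the half-integral case follows on multiplying by $\sum_nq^{n^2}$. Thus \eqref{eq:main} is a solvable linear system with algebraic coefficients, and we may choose an algebraic solution.

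It remains to prove cuspidality. We use the estimate
\begin{equation}\label{eq:met}
\Tr e^{t\Delta_\pL}\sim C_{G,L}t^{-Q/2}\quad(t\downarrow0),\qquad C_{G,L}>0,
\end{equation}
from \cite{Met,BHY}. It implies $|\Theta(\tau)|\le\Theta(iy)=O(y^{-Q/2})$ as $y\downarrow0$. Let $f\in M_w(N)$, and let $a/b$ be a reduced fraction with $b>0$. Up to an exponentially small error,
\[
D^jf(a/b+iy)=\alpha(f,a/b)\,(w)_j\,(2\pi)^{-j}b^{-w}y^{-w-j},\qquad (w)_j=\frac{\Gamma(w+j)}{\Gamma(w)} .
\]
Here $\alpha(f,a/b)$ is the constant term at the cusp, up to a phase. Its modulus depends only on the $\Gamma(N)$-orbit of $a/b$. For $i\ge1$, the coefficient of $y^{-Q/2-i}$ in $\Theta(a/b+iy)$ must vanish:
\[
\sum_j\alpha(f_{j,j+i},a/b)\,(Q/2+i-j)_j\,(2\pi)^{-j}\,b^{\,j}=0 .
\]
Every orbit of cusps contains fractions with arbitrarily large $b$. The largest $j$ with nonzero $\alpha$ would then dominate the sum. Hence all these constant terms vanish.
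\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Take the coefficient of $\zeta^d$ in \eqref{eq:S}. This gives
\begin{equation}\label{eq:G}
\widetilde F_k(\tau)=\tau^{-Q/2-k}\,\widetilde G_k(-1/\tau),\qquad \widetilde G_k=\sum_{j=0}^kG_{j,k}\,y^{-j}.
\end{equation}
The degree bound for $\widetilde G_k$ follows as it did for $\widetilde F_k$. Each $G_{j,k}$ is a linear combination of Laurent coefficients of the series $f(\zeta,\tau;\partial_\epsilon^i(\Phi_{s,k}\circ w),\widehat\chi_s\circ w)$. The form $E$ is $W_G$-invariant. By Proposition \ref{prop:theta}(ii), the exponents of $G_{j,k}$ are therefore among the numbers $E(v)$ with $v\in\supp\widehat\chi_s\cap\mathcal K_s$ for some $s\in S$.

Write such a point as $v=(\gamma,\delta)/4\pi$. For $(\lambda,\kappa)\in P_G\oplus P_L$, translation by $(\lambda,\kappa)$ multiplies $\chi_s$ by $e^{i\langle\lambda-\kappa,H_s\rangle}$. Hence $\widehat\chi_s(v)\ne0$ forces $\langle\lambda,\gamma+H_s\rangle$ and $\langle\kappa,\delta+H_s\rangle$ to lie in $2\pi\Z$. Thus
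\begin{equation}\label{eq:dual}
\exp\gamma=\exp\delta=s^{-1},\qquad E(v)=\frac{|\gamma|^2-|\delta|^2}{16\pi^2}.
\end{equation}
Since $v\in\mathcal K_s$, there is $X\in\Ad(G_s)\gamma$ with $X_\lL=\delta$. The group $G_s$ centralizes $s$, so $\exp X=s^{-1}=\exp X_\lL$. The geodesic $u\mapsto\exp(uX)\exp(-uX_\lL)$ therefore has period one. Its length $\ell$ over one period satisfies
\[
\ell^2=|X-X_\lL|^2=|\gamma|^2-|\delta|^2 .
\]
Consequently, every exponent of $G_{j,k}$ is $\ell^2/16\pi^2$ for some $\ell\in\mathscr L\cup\{0\}$.

We have $1/\operatorname{Im}(-1/\tau)=\tau^2/y-2i\tau$. Taking holomorphic parts in \eqref{eq:G} and using \eqref{eq:Fk}, we obtain
\[
\Theta(\tau)=\tau^{-Q/2}\sum_{0\le j\le k\le c}(-2i)^j\,\tau^{j-k}\,G_{j,k}(-1/\tau).
\]
At $\tau=it/2\pi$, the nome of $-1/\tau$ is $e^{-4\pi^2/t}$. This proves \eqref{eq:trace}, with a polynomial $P_0(1/t)$ in place of $C_{G,L}$. The series converges absolutely because the Fourier expansions of the $G_{j,k}$ do. By \eqref{eq:met}, $P_0$ is the constant $C_{G,L}$.

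Finally, $D=-d/dt$ and $f(it/2\pi)=(2\pi/t)^wf^*(2\pi i/t)$. Theorem \ref{thm:main} therefore gives
\[
C_{G,L}=\sum_{j=0}^c(Q/2-j)_j\,a_0(f_{j,j}^*)\,(2\pi)^{Q/2-j},
\]
and the numbers $a_0(f^*_{j,j})$ are algebraic.
\end{proof}

\section{Spectral zeta functions, determinants, and Weyl's law}\label{sec:zeta}

\begin{proof}[Proof of Theorem \ref{thm:det}]
The formula for $\zeta_A$ follows by comparing coefficients in \eqref{eq:main}. For $f$ of weight $w$, the function $\mathcal M(f,s)=(2\pi)^{-s}\Gamma(s)L(f,s)$ satisfies Hecke's functional equation
\[
\mathcal M(f,s)=\mathcal M(f^*,w-s).
\]
Its only possible poles are at $0$ and $w$, with residues $-a_0(f)$ and $a_0(f^*)$.

The forms $f_{0,k}$ with $k>0$ are cuspidal. Since $A\ge\beta>0$, the series $\Theta$ has no constant term, so $a_0(f_{0,0})=0$ as well. Hence $\mathcal M(f_{j,k},s)$ is regular at $s=-j$ in every case. The derivative of $1/\Gamma$ at $-j$ is $(-1)^jj!$. For $f=f_{j,k}$, it follows that
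\[
L'(f,-j)=(-1)^jj!\,(2\pi)^{-w-2j}\,\Gamma(w+j)\,L(f^*,w+j).
\]
Summing with $w=Q/2+k-2j$ proves \eqref{eq:detA}.

By \eqref{eq:trace}, the only pole of $\zeta_A$ is a simple pole at $Q/2$, with residue $C_{G,L}/\Gamma(Q/2)$. The lowest eigenvalue $\beta$ of $A$ is simple. The binomial theorem gives
\[
\sum_{\lambda_i>0}\lambda_i^{-s}=\sum_{l\ge0}\frac{(s)_l}{l!}\,\beta^l\bigl(\zeta_A(s+l)-\beta^{-s-l}\bigr).
\]
The tail converges locally uniformly in $s$, at any geometric rate exceeding $\beta/(\beta+\lambda_1)$, where $\lambda_1$ is the first positive eigenvalue. For $l\ge1$,
\[
\frac{(s)_l}{l!}=\frac sl\Bigl(1+s\sum_{1\le i<l}\frac1i+O(s^2)\Bigr).
\]
Differentiation at $s=0$ gives \eqref{eq:det}. The last term of \eqref{eq:det} comes from the pole, which is met only when $l=Q/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
If $\dim G>3$, then $r_G\ge2$, and \eqref{eq:w0} gives $Q/2-c>2$. Thus every weight in \eqref{eq:main} exceeds $2$.

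A cusp form of weight $w$ satisfies $\sum_{m\le x}a_m=O(x^{w/2}\log x)$ \cite[Theorem 5.3]{Iw}. By partial summation, the cuspidal part of $D^jf_{j,k}$ contributes $O(x^{(Q/2+k)/2}\log x)$ to the counting function of $A$. This is $O(x^{Q/2-1})$, since $k\le c<Q/2-2$.

The remaining terms are $D^jf$, where $f$ is a combination of absolutely convergent Eisenstein series of weight $w=Q/2-j>2$. By the Lipschitz summation formula, their coefficients have the form
\[
m^{Q/2-1}\sum_{b\ge1}b^{-w}\sum_{\substack{a\bmod bN\\(a,b)=1}}u(a,b)\,\ee(ma/b),\qquad m\in N^{-1}\Z,\ m>0,
\]
with $u$ bounded. Sum over $m\le x$. The term $b=1$, $a=0$ gives a constant multiple of $x^{Q/2}$, with error $O(x^{Q/2-1})$. Every other term is $O(b^{-w}x^{Q/2-1}\|a/bN\|^{-1})$, where $\|\cdot\|$ is the distance to the nearest integer. Their total is bounded by a constant times
\[
x^{Q/2-1}\sum_{b\ge1}b^{1-w}\log(2b)=O(x^{Q/2-1}).
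\]
The shift by $\beta$ is absorbed in the error, and \eqref{eq:met} identifies the leading constant.

The spectrum lies in $-\beta+N^{-1}\Z$, so the counting function is constant on intervals of length $1/N$. Across such an interval, the main term changes by an amount comparable to $x^{Q/2-1}$. The remainder is therefore not $o(x^{Q/2-1})$.
\end{proof}

On $\SU(2)$, the multiplicities are the divisor sums of the odd integers $n$. These are not $O(n)$, so the restriction $\dim G>3$ cannot be removed.

\section{Examples: multiplicity-free pairs and a torus pair}\label{sec:ex}

In these examples, the eigenvalues and the geodesic lengths determine the level.

\begin{lemma}\label{lem:level}
Let $M\in\{1,2,4\}$. Suppose that $-\Delta_\pL$ has integral spectrum, and that $E(v)\in M^{-1}\Z$ for all $v$ satisfying \eqref{eq:dual} with $s\in S$. Then each $\widetilde F_k$ transforms under $\Gamma_0(M)$ with a multiplier of modulus one. If $M=1$, $\beta\in\Z$, and $Q$ is even, the multiplier is trivial.
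\end{lemma}

\begin{proof}
We have $\Theta(\tau+1)=\ee(\beta)\Theta(\tau)$. By (M1), each $\widetilde F_k$ satisfies the same identity. The function $\widetilde G_k$ in \eqref{eq:G} has period $M$, which gives the transformation law of $\widetilde F_k$ under $\tau\mapsto\tau/(M\tau+1)$. For the stated values of $M$, this map and $\tau\mapsto\tau+1$ generate $\Gamma_0(M)$ modulo $\pm I$.
\end{proof}

We also use the following form of the maximum principle. Let $h$ be a quotient of modular forms of equal weight, holomorphic on $\HH$, with $|h|$ invariant under $\Gamma_0(M)$. Suppose that $h$ grows at most polynomially along a geodesic ray into each cusp of $\Gamma_0(M)$. Then $h$ has no pole at any cusp, and so it is constant.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(a) Here $c=0$, $Q=2n(n+1)$, and $\beta=Q/8$. The eigenvalues of $-\Delta_\pL$ are
\begin{equation}\label{eq:eig}
|\lambda|^2-|\kappa|^2+\langle\lambda,2\rho_G\rangle-\langle\kappa,2\rho_L\rangle ,
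\end{equation}
with $\lambda-\kappa$ in the root lattice $A_n$. They are integers. The list $\Sigma$ is a basis of $A_n$, so $S$ is the center of $G$. In \eqref{eq:dual}, we then have $\delta\in2\pi A_n^*$ and $\gamma-\delta\in2\pi A_n$. Hence $|\gamma|^2-|\delta|^2\in8\pi^2\Z$, and Lemma \ref{lem:level} applies with $M=2$.

The function
\[
g(\tau)=\frac{\eta(2\tau)^2}{\eta(\tau)}=q^{1/8}\sum_{k\ge0}q^{k(k+1)/2}
\]
has weight $1/2$ on $\Gamma_0(2)$, with a multiplier, and has no zeros in $\HH$. The quotient $\Theta/g^Q$ tends to $1$ at $\infty$. It is bounded along the imaginary axis near $0$, since both $\Theta$ and $g^Q$ grow like $t^{-Q/2}$ there. These are the only cusps, so $\Theta=g^Q$.

(b) Here $c=0$, $Q=n^2$, and $\beta=n(n-1)/8=\dim L/4$. The character lattices are standard cubic lattices, and \eqref{eq:eig} is integral. The list $\Sigma$ is a basis of $P_L$, so $S=\{e\}$. The coordinates of $\gamma$ and $\delta$ lie in $2\pi\Z$, and Lemma \ref{lem:level} applies with $M=4$.

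Put $\theta_3=\sum_{k\in\Z}q^{k^2}$ and $\theta_2=\sum_{k\in\Z}q^{(k+1/2)^2}$. Both have weight $1/2$ on $\Gamma_0(4)$, with multipliers, and have no zeros in $\HH$. The quotient
\[
h=\Theta\big/\bigl(\theta_3^{\dim G}(\theta_2/2)^{\dim L}\bigr)
\]
tends to $1$ at $\infty$ and is bounded near $0$ as before. At $\tau=\frac12+\frac{it}{2\pi}$, with $t\downarrow0$, the modulus of its denominator is comparable to $t^{-Q/2}e^{-\pi^2n(n+1)/8t}$. It remains to estimate $\Theta$ at this third cusp.

On $\mathcal L$, the factor $\ee(E/2)$ is a constant multiple of $e^{i\pi\sum\nu_i}$ if $n$ is even, and of $e^{i\pi\sum\mu_i}$ if $n$ is odd. Thus $\Theta(\tau+\frac12)$ is obtained by multiplying $\chi_e$ by this character in Section \ref{sec:mod}. We apply Proposition \ref{prop:theta} to the new periodic function. Its Fourier transform is supported on the points $(\gamma,\delta)/4\pi$ for which $\delta/2\pi$ (for even $n$) or $\gamma/2\pi$ (for odd $n$) has coordinates in $\Z+\frac12$, while the other vector has integer coordinates.

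If such a point lies in $\mathcal K_e$, Cauchy's interlacing theorem applies to the Hermitian matrices $iX$ and $iX_\lL$. The absolute values of the coordinates of $\gamma/2\pi$ and $\delta/2\pi$ therefore alternate in a sequence $x_n\ge\dots\ge x_1\ge x_0=0$, beginning with a coordinate of $\gamma/2\pi$. Consecutive terms differ by an element of $\Z+\frac12$. Hence $x_i\ge i/2$ and $x_i^2-x_{i-1}^2\ge(2i-1)/4$, which gives
\[
\frac{|\gamma|^2-|\delta|^2}{4\pi^2}=\sum_{\substack{1\le i\le n\\ i\equiv n\ (2)}}(x_i^2-x_{i-1}^2)\ge\frac{n(n+1)}8 .
\]
By \eqref{eq:S} and Proposition \ref{prop:theta}(ii),
\[
\Theta\Bigl(\frac12+\frac{it}{2\pi}\Bigr)=O\bigl(t^{-C}e^{-\pi^2n(n+1)/8t}\bigr).
\]
Thus $h$ grows at most polynomially at the third cusp, and $h=1$.

(c) Here $c=1$ and $Q/2=5$. Any two positive roots form a basis of $A_2$, so $S$ is again the center. For the metric $-\Tr(XY)$, the numbers \eqref{eq:eig} are even, because $\rho_G\in A_2$ and $\rho_L=0$. Moreover, $\beta=2$, and $|\gamma|^2-|\delta|^2\in8\pi^2\Z$ as in (a). Doubling the metric halves the eigenvalues and doubles the squared lengths. Lemma \ref{lem:level} then applies with $M=1$ and $\beta=1$.

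The form $F_0$ has odd weight on $\mathrm{SL}_2(\Z)$ and therefore vanishes. By (M2), $F_1$ is a combination of the Eisenstein series $E_6$ and the derivative $DE_4$. Since $\Theta=q+O(q^2)$, we conclude that
\[
\Theta=\frac{DE_4}{240}=\sum_{n\ge1}\Bigl(n\sum_{b\mid n}b^3\Bigr)q^n .\qedhere
\]
\end{proof}

In case (c), the heat trace is quasimodular but not modular, so the derivatives in Theorem \ref{thm:main} are needed. In terms of the Riemann zeta function $\zeta_R$, the general formulas become
\[
\zeta_A(s)=\zeta_R(s-1)\,\zeta_R(s-4),\qquad C_{G,L}=\frac{4\pi^4}{15},\qquad \log\det\nolimits_\zeta A=\frac{\zeta_R(5)}{16\pi^4}.
\]
In case (a), the product formula gives $C_{G,L}=(\pi/2)^{n(n+1)}$, in agreement with the value computed in \cite{BHY}.

\begin{thebibliography}{99}\small
\bibitem{ABMP} S. Alexandrov, S. Banerjee, J. Manschot, B. Pioline, Indefinite theta series and generalized error functions, arXiv:1606.05495.
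\bibitem{Bau} F. Baudoin, Sub-Riemannian Selberg trace formulae for compact quotients of $\mathrm{SL}(2,\mathbb R)$ and determinants of sub-Laplacians, arXiv:2606.11813.
\bibitem{BF} W. Bauer, K. Furutani, Spectral analysis and geometry of a sub-Riemannian structure on $S^3$ and $S^7$, J. Geom. Phys. 58 (2008).
\bibitem{BFI} W. Bauer, K. Furutani, C. Iwasaki, Spectral zeta function of the sub-Laplacian on two step nilmanifolds, J. Math. Pures Appl. 97 (2012).
\bibitem{BHY} W. Bauer, Z. Han, Z. Yang, Sub-Laplacians on compact Lie groups: heat kernels, distance, and zeta determinants, arXiv:2608.31070.
\bibitem{Bor} R. Borcherds, Reflection groups of Lorentzian lattices, Duke Math. J. 104 (2000).
\bibitem{BV} M. Brion, M. Vergne, Residue formulae, vector partition functions and lattice points in rational polytopes, J. Amer. Math. Soc. 10 (1997).
\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, Spectral asymptotics for sub-Riemannian Laplacians, arXiv:2212.02920.
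\bibitem{DKPSV} A. Domokos, M. Krauel, V. Pigno, C. Shanbrom, M. VanValkenburgh, Length spectra of sub-Riemannian metrics on compact Lie groups, arXiv:1704.04704.
\bibitem{DG} J. Duistermaat, V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, Invent. Math. 29 (1975).
\bibitem{EZ} M. Eichler, D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.
\bibitem{Feg} H. Fegan, The heat equation and modular forms, J. Differential Geom. 13 (1978).
\bibitem{Gor} M. Gorelik, Weyl denominator identity for affine Lie superalgebras with non-zero dual Coxeter number, arXiv:0911.5594.
\bibitem{GZ} L. G\"ottsche, D. Zagier, Jacobi forms and the structure of Donaldson invariants for 4-manifolds with $b_+=1$, Selecta Math. 4 (1998).
\bibitem{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra, Amer. J. Math. 79 (1957).
\bibitem{Hec} G. Heckman, Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups, Invent. Math. 67 (1982).
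\bibitem{Iw} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Amer. Math. Soc., 1997.
\bibitem{KW} V. Kac, M. Wakimoto, Integrable highest weight modules over affine superalgebras and number theory, in \emph{Lie Theory and Geometry}, Birkh\"auser, 1994.
\bibitem{KZ} M. Kaneko, D. Zagier, A generalized Jacobi theta function and quasimodular forms, in \emph{The Moduli Space of Curves}, Birkh\"auser, 1995.
\bibitem{Met} G. M\'etivier, Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques, Comm. Partial Differential Equations 1 (1976).
\bibitem{MvI} A. Milas, J.-W. van Ittersum, Quasimodularity of $q$-series associated to root lattices, arXiv:2610.40034.
\bibitem{MT} C. Morris, A. Taheri, On Weyl's asymptotics and remainder term for the orthogonal and unitary groups, arXiv:1702.01564.
\bibitem{Naz} C. Nazaroglu, $r$-Tuple error functions and indefinite theta series of higher-depth, arXiv:1609.01224.
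\bibitem{Shi} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton Univ. Press, 1971.
\bibitem{Sut} C. Sutton, On the Poisson relation for compact Lie groups, arXiv:1606.07426.
\bibitem{SV} A. Szenes, M. Vergne, Residue formulae for vector partitions and Euler--MacLaurin sums, Adv. in Appl. Math. 30 (2003); arXiv:math/0202253.
\bibitem{Vig} M.-F. Vign\'eras, S\'eries th\^eta des formes quadratiques ind\'efinies, Lecture Notes in Math. 627, Springer, 1977.
\bibitem{Z00} D. Zagier, A proof of the Kac--Wakimoto affine denominator formula for the strange series, Math. Res. Lett. 7 (2000).
\bibitem{Z08} D. Zagier, Elliptic modular forms and their applications, in \emph{The 1-2-3 of Modular Forms}, Springer, 2008.
\bibitem{Zw} S. Zwegers, \emph{Mock Theta Functions}, Ph.D. thesis, Utrecht, 2002.
\end{thebibliography}
\end{document}
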